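\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}

\title{The model companion of $\Sigma^0_n$-collection\\ without $\Sigma^0_n$-induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\ISig}{\mathsf{I}\Sigma^0}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\IS}{\mathsf{I}\Sigma}
\newcommand{\BS}{\mathsf{B}\Sigma}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\OVW}{\mathsf{OVW}}
\newcommand{\COH}{\mathsf{COH}}
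\newcommand{\Ts}{\mathsf{T}}
\newcommand{\Tm}{\mathsf{T}^{\max}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\SSy}{\operatorname{SSy}}
\newcommand{\tp}{\operatorname{tp}}
\def\M{\mathcal{M}}
\def\W{\mathcal{W}}
\def\G{\mathcal{G}}
\def\N{\mathcal{N}}

\begin{document}

\maketitle

\begin{abstract}
A theory of second-order arithmetic is model complete if it makes every formula equivalent to a $\Sigma^1_1$-formula. Weak K\"onig's lemma turns $\RCA_0^* + \neg\ISig_1$ into a model complete theory, and is the strongest $\Pi^1_2$-sentence which is $\Pi^1_1$-conservative over it.

We show that for every $n \geq 2$, the $\Pi^1_2$-sentences which are $\Pi^1_1$-conservative over $\RCA_0 + \BSig_n + \neg\ISig_n$ axiomatize a model complete theory. For $n = 2$, this is a finitistically reducible theory which proves Ramsey's theorem for pairs and the Ordered Variable Word theorem, and in which the analytic hierarchy collapses. In contrast with the case $n = 1$, there is no strongest conservative sentence, although there is one for each arithmetic complexity. We also determine which Boolean combinations of induction and collection axioms have a model companion.
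\bigskip

\textbf{MSC classes} Primary: 03B30, 03F35 Secondary: 03C10, 03C62
\end{abstract}

\section{Introduction}

In 2001, Cholak, Jockusch and Slaman~\cite{cjs} asked for the first-order part of Ramsey's theorem for pairs and two colors ($\RT^2_2$). The theory $\RCA_0 + \BSig_2$ has since turned out to capture the $\Pi^1_1$-consequences of many statements. Weak K\"onig's lemma ($\WKL$) is $\Pi^1_1$-conservative over it by H\'ajek~\cite{hajek}, and the cohesiveness principle ($\COH$) by Chong, Slaman and Yang~\cite{csy}. Hwang~\cite{hwang} recently added $\RT^2_2$ to this list, and Patey~\cite{patey} added the Ordered Variable Word theorem ($\OVW^0$).

Each of these proofs has its own combinatorics, and the difficulty always lies in the models where $\ISig_2$ fails. This raises two questions about the conservative statements as a whole. Do they all follow from a single one? What do they prove together?

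For $n \geq 1$, let
$$\Ts_n = \RCA_0^* + \BSig_n + \neg\ISig_n,$$
and let $\Tm_n$ consist of $\Ts_n$ and all the $\Pi^1_2$-sentences which are $\Pi^1_1$-conservative over~$\Ts_n$. For $n \geq 2$, the theory $\Ts_n$ contains $\RCA_0$. Maximum conservative extensions of this kind were studied by Yokoyama~\cite{yokoyama} and Towsner~\cite{towsner}.

A theory is \emph{model complete} if every formula of second-order arithmetic is provably equivalent in it to a $\Sigma^1_1$-formula, hence also to a $\Pi^1_1$-formula. A \emph{model companion} of a theory~$T$ is a model complete theory with the same $\Pi^1_1$-consequences as~$T$. These are the usual notions of model theory, with the arithmetic formulas regarded as quantifier-free. At the first level, both questions have been answered.

\begin{theorem}[Fiori-Carones, Ko{\l}odziejczyk, Wong and Yokoyama~\cite{fkwy}]\label{thm:fkwy}
$\Tm_1$ is axiomatized by $\Ts_1 + \WKL$, and is the model companion of~$\Ts_1$.
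\end{theorem}

For $n \geq 2$, the same authors showed that $\Tm_n$ is computably enumerable, by relating conservation to formalized basis theorems. The proof in~\cite{patey} follows this correspondence. Our first result is that model completeness holds at every level.

\begin{maintheorem}\label{thm:main1}
For every $n \geq 2$, $\Tm_n$ is the model companion of~$\Ts_n$.
\end{maintheorem}

Our second result is that no sentence plays the role of $\WKL$ above the first level.

\begin{maintheorem}\label{thm:main2}
Let $n \geq 2$. For every $\Pi^1_2$-sentence $\Gamma$ which is $\Pi^1_1$-conservative over~$\Ts_n$, there is another such sentence which is not provable in $\Ts_n + \Gamma$. In particular, $\Tm_n$ is not finitely axiomatizable.
\end{maintheorem}

The only obstacle is arithmetic complexity. For each~$k$, a single conservative sentence implies all the conservative sentences $\forall X \exists Y \varphi$ with $\varphi \in \Sigma^0_k$ (Corollary~\ref{cor:level}).

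The third result completes the picture. Call \emph{fragment} any consistent theory $\RCA_0^* + \beta$, where $\beta$ is a Boolean combination of the sentences $\ISig_m$ and $\BSig_m$ for $m \geq 1$.

\begin{maintheorem}\label{thm:main3}
A fragment has a model companion if and only if it proves $\bigvee_{1 \leq n \leq N} (\BSig_n \wedge \neg\ISig_n)$ for some~$N$. The companion is then $\Tm_n$, for the least $n$ such that the fragment is consistent with~$\Ts_n$.
\end{maintheorem}

For example, none of $\RCA_0^*$, $\RCA_0$, $\RCA_0 + \neg\BSig_2$ and $\RCA_0 + \BSig_2$ has a model companion.

\subsection{Ramsey-type theorems}

Since $\ISig_2$ is $\Pi^1_1$, a sentence which is $\Pi^1_1$-conservative over $\RCA_0 + \BSig_2$ is also $\Pi^1_1$-conservative over~$\Ts_2$. Therefore $\Tm_2$ proves $\WKL$, $\COH$, $\RT^2_2$ and $\OVW^0$. Moreover, every $\Sigma_4$-sentence consistent with $\BS_2$ is consistent with $\BS_2 + \neg\IS_2$ (see \cite[Section 3]{kky}), and $\BS_2$ is $\Pi_2$-conservative over primitive recursive arithmetic (see~\cite{hp}). Main Theorem~\ref{thm:main1} thus yields the following.

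\begin{corollary}
There is a computably axiomatized extension of $\WKL_0 + \RT^2_2 + \OVW^0$ which is $\Pi_2$-conservative over primitive recursive arithmetic, and in which the analytic hierarchy collapses to~$\Delta^1_1$.
\end{corollary}

One can even make every second-order sentence equivalent to a first-order one (Corollary~\ref{cor:sentences}).

Our theorems describe the class of conservative statements, but do not decide whether a given combinatorial statement belongs to it. In particular, we do not answer the two questions which close~\cite{patey}.

\section{Prerequisites}

We collect here the known results used in the proofs. General references are~\cite{hp} and~\cite{kaye}.

\subsection{Models of arithmetic}

Structures are written $\M = (M,S)$, and $\omega$ denotes the standard integers. An \emph{$\omega$-extension} of $(M,S)$ is a structure $(M,S')$ with $S \subseteq S'$. The \emph{standard system} $\SSy(M)$ consists of the traces on $\omega$ of the $M$-coded sets.

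A $\Sigma^1_1$-formula is a block of existential quantifiers followed by an arithmetic formula. Over $\RCA_0^*$, several set variables can be merged into one using the join~$\oplus$, and each of $\ISig_n$ and $\BSig_n$ is a single $\Pi^1_1$-sentence.

For $X \subseteq M$, we write $\IS_n(X)$ and $\BS_n(X)$ for the schemes whose only set parameter is~$X$. Both include $\Delta_0(X)$-induction and the totality of the exponential. Number parameters are always allowed. We write $Y \leq_T X$, and say that $X$ \emph{computes}~$Y$, if $Y$ is $\Delta_1(X)$-definable. The structure \emph{topped} by $X$ consists of $M$ and all such sets~$Y$.

\subsection{Formal computability theory}

Let $X^{(0)} = X$. For $m \geq 1$, let $X^{(m)}$ be the set defined by the universal $\Sigma_m(X)$-formula, so that every $\Sigma_m(X)$-definable set is one of its columns. We write $X'$ for~$X^{(1)}$.

We use the following forms of Post's theorem without mention (see \cite[Section 2]{belanger}). Suppose that $\BS_n(X)$ holds and $m < n$. Then the structure topped by $X^{(m)}$ consists of the $\Delta_{m+1}(X)$-definable sets. It satisfies $\RCA_0^* + \BSig_{n-m}$, and it satisfies $\ISig_{n-m}$ iff $\IS_n(X)$ holds. Conversely, if $X$ and $X^{(n-1)}$ belong to a model of $\RCA_0^*$, then $\BS_n(X)$ holds.

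\begin{lemma}[Chong and Mourad~\cite{cm}]\label{lem:coding}
Let $(M,S) \models \RCA_0^*$ be nonstandard. If $E \subseteq \omega$ and $\omega \setminus E$ are both $\Sigma^0_1$-definable, then $E \in \SSy(M)$.
\end{lemma}

We need two jump inversion theorems. The first one is quoted in the form given in \cite[Section 1]{fkwy}.

\begin{theorem}[Belanger~\cite{belanger}]\label{thm:belanger}
Let $m \geq 1$, and let $A, G \subseteq M$ satisfy $\BS_{m+1}(A)$ and $\BS_m(A' \oplus G)$. There is a set $B \subseteq M$ such that $\BS_{m+1}(A \oplus B)$ holds and $G$ is $\Delta_2(A \oplus B)$-definable.
\end{theorem}

\begin{theorem}[Towsner~\cite{towsner}]\label{thm:towsner}
Let $m \geq 1$, let $(M,S) \models \RCA_0 + \ISig_m$ be countable, and let $H$ be an arbitrary subset of~$M$. Then $H$ is $\Delta^0_{m+1}$-definable in some $\omega$-extension of $(M,S)$ satisfying $\RCA_0 + \ISig_m$.
\end{theorem}

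\subsection{Weak K\"onig's lemma}

Let $\WKL_0^* = \RCA_0^* + \WKL$. By Simpson and Smith~\cite{ss}, every countable model of $\RCA_0^*$ has a countable $\omega$-extension satisfying $\WKL_0^*$. The next theorem is a consequence of the isomorphism theorem for $\WKL_0^*$.

\begin{theorem}[{\cite[Section 2]{fkwy}}]\label{thm:iso}
Let $(M,\W_0)$ and $(M,\W_1)$ be models of $\WKL_0^*$ such that $\IS_1(A)$ fails for some $A \in \W_0 \cap \W_1$. Then they satisfy the same second-order formulas with parameters in $M$ and in $\W_0 \cap \W_1$.
\end{theorem}

From now on and until the end of Section~\ref{sect:nofinite}, fix $n \geq 2$.

\begin{definition}
Let $M$ be countable, and let $V \subseteq M$ satisfy $\BS_n(V) + \neg\IS_n(V)$. An \emph{envelope} of $V$ is a countable family $\W$ containing $V$ and $V^{(n-1)}$ such that $(M,\W) \models \WKL_0^*$.
\end{definition}

Envelopes exist by the theorem of Simpson and Smith. Since $\IS_1(V^{(n-1)})$ fails, Theorem~\ref{thm:iso} applies to any two envelopes of~$V$. The next two lemmas are essentially contained in \cite[Sections 3 and 4]{fkwy}. We include their short proofs.

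\begin{lemma}\label{lem:arith}
For every second-order formula $\psi(\vec x, V)$, there is an arithmetic formula $\psi^*(\vec x, V)$ which is equivalent to it in every envelope of every~$V$.
\end{lemma}
\begin{proof}
Regard $\vec x$ and $V$ as constants, and consider the theory stating that $\WKL_0^*$ holds, $V^{(n-1)}$ exists and $\IS_n(V)$ fails. Suppose that $\psi$ is not equivalent in it to an arithmetic formula. By compactness, the theory has two models which agree on all arithmetic sentences about $\vec x, V$ and disagree on~$\psi$. We may assume that they form a countable recursively saturated pair. Their first-order reducts $(M, V, \vec x)$ are then isomorphic, so we may assume that they are equal. This contradicts Theorem~\ref{thm:iso}.
\end{proof}

\begin{lemma}\label{lem:basis}
Let $\W$ be an envelope of~$V$, and let $\theta(Y)$ be an arithmetic formula whose set parameters are computed by~$V$. The following are equivalent:
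\begin{itemize}
\item[(1)] some $Y \subseteq M$ satisfies $\theta(Y)$ and $\BS_n(V \oplus Y)$;
\item[(2)] some $Y \in \W$ satisfies $\theta(Y)$ and $(V \oplus Y)^{(n-1)} \in \W$.
\end{itemize}
\end{lemma}
\begin{proof}
Clearly (2) implies (1). If $Y$ witnesses (1), then any envelope of $V \oplus Y$ is an envelope of $V$ in which (2) holds. As (2) is a second-order statement about~$V$, it holds in $\W$ by Theorem~\ref{thm:iso}.
\end{proof}

\section{Model completeness theorem}\label{sect:companion}

This section is devoted to Main Theorem~\ref{thm:main1}. In a model with sufficiently many sets, a problem should lack a solution only when some set of the model prevents a solution from being added. The next proposition says that being such an obstruction is an arithmetic property.

\begin{proposition}\label{prop:block}
For every arithmetic formula $\varphi(\vec x, X, Y)$, there is an arithmetic formula $\varphi^\perp(\vec x, X, Z)$ with the following property. In every countable model $(M,S) \models \Ts_n$, for all $\vec x \in M$ and $X, Z \in S$, the formula $\varphi^\perp(\vec x, X, Z)$ holds iff
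\begin{itemize}
\item[(a)] $\IS_n(X \oplus Z)$ fails, and
\item[(b)] no $Y \subseteq M$ satisfies both $\varphi(\vec x, X, Y)$ and $\BS_n(X \oplus Z \oplus Y)$.
\end{itemize}
\end{proposition}
\begin{proof}
Item (a) is arithmetic. When it holds, $V = X \oplus Z$ has an envelope. By Lemma~\ref{lem:basis}, Item (b) is equivalent to a fixed second-order statement about $\vec x$ and $V$ in this envelope. By Lemma~\ref{lem:arith}, this statement is equivalent to an arithmetic one.
\end{proof}

When $\varphi^\perp(\vec x, X, Z)$ holds, we say that $Z$ \emph{blocks} $\varphi$ at $(\vec x, X)$. In a countable model of~$\Ts_n$, any three sets satisfy $\BS_n(X \oplus Z \oplus Y)$, so a solution and a blocking set cannot coexist. By the completeness theorem,
\begin{equation}\label{eq:exclusive}
\Ts_n \vdash \exists Y \varphi(\vec x, X, Y) \to \forall Z\, \neg\varphi^\perp(\vec x, X, Z).
\end{equation}

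\begin{definition}[Dichotomy scheme]
For an arithmetic formula $\varphi$, let $\Ds_\varphi$ be the $\Pi^1_2$-sentence
$$\forall \vec x\, \forall X\, \exists Y\, \big(\varphi(\vec x, X, Y) \vee \varphi^\perp(\vec x, X, Y)\big).$$
Let $\Ds$ be the set of all these sentences.
\end{definition}

The sentence $\Ds_\varphi$ is the converse of~\eqref{eq:exclusive}, so
\begin{equation}\label{eq:equiv}
\Ts_n + \Ds_\varphi \vdash \exists Y \varphi(\vec x, X, Y) \leftrightarrow \forall Z\, \neg\varphi^\perp(\vec x, X, Z).
\end{equation}

\begin{proposition}\label{prop:extension}
Every countable topped model of $\Ts_n$ has an $\omega$-extension satisfying $\Ts_n + \Ds$. Consequently, $\Ts_n + \Ds$ is $\Pi^1_1$-conservative over~$\Ts_n$.
\end{proposition}
\begin{proof}
Let $(M,S) \models \Ts_n$ be countable and topped by~$Z$, and fix $\varphi$, $\vec x \in M$ and $X \in S$. Then $\IS_n(X \oplus Z)$ fails. If $Z$ blocks $\varphi$ at $(\vec x, X)$, it is a witness for this instance of~$\Ds_\varphi$. Otherwise, some $Y \subseteq M$ satisfies $\varphi(\vec x, X, Y)$ and $\BS_n(X \oplus Z \oplus Y)$. The structure topped by $X \oplus Z \oplus Y$ is then a model of $\Ts_n$ which contains a witness.

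Being a witness is an arithmetic property, so it persists in $\omega$-extensions. We can therefore build an $\omega$-chain of countable topped models of $\Ts_n$ along which every instance eventually receives a witness. Its union satisfies $\Ts_n + \Ds$.

For the second part, let $X$ be a counterexample to a $\Pi^1_1$-sentence in a countable model of~$\Ts_n$. Choose a set $V$ in this model such that $\IS_n(V)$ fails, and apply the first part to the structure topped by $X \oplus V$.
\end{proof}

\begin{lemma}\label{lem:unblocked}
If $\forall X \exists Y \varphi(X,Y)$ is $\Pi^1_1$-conservative over $\Ts_n$, then $\Ts_n$ proves $\forall X \forall Z\, \neg\varphi^\perp(X,Z)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:exclusive}, the latter sentence is a $\Pi^1_1$-consequence of the former over~$\Ts_n$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main1}]
By Proposition~\ref{prop:extension}, $\Ds \subseteq \Tm_n$. By Lemma~\ref{lem:unblocked} and~\eqref{eq:equiv}, $\Ts_n + \Ds$ proves every axiom of~$\Tm_n$. So $\Tm_n$ is axiomatized by $\Ts_n + \Ds$, and has the same $\Pi^1_1$-consequences as~$\Ts_n$.

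Consider the formulas which are equivalent in $\Tm_n$ to a $\Sigma^1_1$-formula. They include the arithmetic formulas, and are closed under conjunction and under existential quantification over numbers and sets. By~\eqref{eq:equiv}, they are closed under negation. Hence they include all formulas.
\end{proof}

\subsection{Two consequences}

\begin{corollary}\label{cor:level}
For every $k \geq 1$, there is a $\Pi^1_2$-sentence which is $\Pi^1_1$-conservative over $\Ts_n$, and which implies over $\Ts_n$ every $\Pi^1_1$-conservative sentence $\forall X \exists Y \theta$ with $\theta \in \Sigma^0_k$.
\end{corollary}
\begin{proof}
Take $\Ds_\varphi$, where $\varphi(e,X,Y)$ is the universal $\Sigma^0_k$-formula. Each $\theta \in \Sigma^0_k$ is equivalent to $\varphi(e,X,Y)$ for some standard~$e$. If $\forall X \exists Y \theta$ is conservative, then $\Ts_n \vdash \forall X \forall Z\, \neg\varphi^\perp(e,X,Z)$ by~\eqref{eq:exclusive}, and \eqref{eq:equiv} applies.
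\end{proof}

\begin{corollary}\label{cor:sentences}
There is a computably axiomatized extension of $\Tm_n$ whose first-order part is $\BS_n + \neg\IS_n$, and in which every second-order sentence is equivalent to a first-order sentence.
\end{corollary}
\begin{proof}
List the $\Sigma^1_1$-sentences as $\psi_0, \psi_1, \dots$. Let $F$ be a finite set of them. Proposition~\ref{prop:block} with $X = Z = \emptyset$ gives a first-order sentence $\Diamond F$, which holds in a countable model of $\BS_n + \neg\IS_n$ iff this model has an expansion satisfying $\Ts_n + F$. The sentence $\Diamond F$ is found effectively, by searching for a proof of the equivalence in Lemma~\ref{lem:arith}.

Add to $\Tm_n$ the first-order sentence $\neg\IS_n$. For all $k$ and $F \subseteq \{\psi_j : j < k\}$, add also the axiom
\begin{quote}
if the true sentences among $\psi_0, \dots, \psi_{k-1}$ are exactly those in~$F$, then $\psi_k \leftrightarrow \Diamond(F \cup \{\psi_k\})$.
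\end{quote}
By induction on~$k$, each $\psi_k$ becomes equivalent to a first-order sentence. By model completeness, so does every sentence.

Let $M \models \BS_n + \neg\IS_n$ be countable. Put $F_0 = \emptyset$. Let $F_{j+1} = F_j \cup \{\psi_j\}$ if $M \models \Diamond(F_j \cup \{\psi_j\})$, and $F_{j+1} = F_j$ otherwise. For each~$k$, $M$ has a topped expansion satisfying $\Ts_n + F_k$, hence an expansion satisfying $\Tm_n + F_k$ by Proposition~\ref{prop:extension}. There, every $\psi_j \notin F_k$ with $j < k$ is false, so the new axioms of index less than $k$ hold. By compactness, the whole theory is consistent with the first-order theory of~$M$.
\end{proof}

\section{No strongest conservative statement}\label{sect:nofinite}

Main Theorem~\ref{thm:main2} follows from the next proposition.

\begin{proposition}\label{prop:nofinite}
Let $\Gamma$ be a $\Pi^1_2$-sentence which is $\Pi^1_1$-conservative over~$\Ts_n$. There is an arithmetic formula $\varphi$ such that $\Ts_n + \Gamma \nvdash \Ds_\varphi$.
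\end{proposition}

\begin{proof}[Proof of Main Theorem~\ref{thm:main2}]
The sentence $\Ds_\varphi$ is $\Pi^1_2$, and is conservative by Proposition~\ref{prop:extension}. If $\Tm_n$ were finitely axiomatizable, it would follow from $\Ts_n$ and finitely many sentences of~$\Ds$. Their conjunction is equivalent to a conservative $\Pi^1_2$-sentence, which contradicts Proposition~\ref{prop:nofinite}.
\end{proof}

To prove the proposition, we divide a model into $\omega$ many intervals. A model of $\RCA_0$ cannot contain two unbounded sets which occupy disjoint families of intervals, so it has to choose between a family and its complement. No single set makes all these choices. We shall build a model of $\Gamma$ whose choices are nevertheless guided by a first-order formula. The problem of finding a set which violates them then has no solution, and no set blocks it.

We use the following standard fact (see \cite[Section 1]{kky}): every countable Scott set is the standard system of a model of $\BS_n$ in which $\omega$ is a proper $\Sigma_n$-definable cut. Fix such a countable model $M$ for which $\SSy(M)$ is the family of arithmetic subsets of~$\omega$. As $\omega$ is a $\Sigma_n$-cut, there is an unbounded $\Delta_n$-definable set
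$$C = \{c_0 < c_1 < \cdots\}$$
of order type~$\omega$. Let $p \in M$ code the parameters in the definitions of $C$ and~$\omega$. For $E \subseteq \omega$, let
$$A_E = \bigcup_{i \in E} [c_i, c_{i+1}).$$

Fix an envelope $\W$ of~$\emptyset$. It contains~$C$. A set $V \in \W$ is \emph{good} if $V^{(n-1)} \in \W$. In this case, $\W$ is an envelope of~$V$, the structure topped by $V$ satisfies~$\Ts_n$, and every set computed by $V$ is good.

Let $R_m$ be the subset of $\omega$ defined in the standard model by the $m$-th formula, so that $\SSy(M) = \{R_m : m \in \omega\}$. The relation $i \in R_m$ is definable in $M$ from~$p$. Indeed, it holds iff some coded subset of $\omega$ satisfies Tarski's clauses over $\omega$ for the subformulas of the $m$-th formula, and declares this formula true of~$i$.

\subsection{Incompatible extensions}

\begin{definition}
A set $V \subseteq M$ \emph{selects} $E \subseteq \omega$ if $A_E$ has an unbounded $\Delta_{n-1}(V)$-definable subset.
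\end{definition}

\begin{lemma}\label{lem:incompatible}
If $\BS_n(V)$ holds, then $V$ does not select both $E$ and $\omega \setminus E$.
\end{lemma}
\begin{proof}
The $\Delta_{n-1}(V)$-definable sets form a model of $\RCA_0$. Suppose that it contains unbounded sets $G_0 \subseteq A_E$ and $G_1 \subseteq A_{\omega \setminus E}$. By primitive recursion, there is an increasing sequence $(x_k)_{k \in M}$ which alternates between $G_0$ and~$G_1$. Consecutive terms lie in different intervals, so $x_k \geq c_k$ for every $k \in \omega$. A term of nonstandard index then bounds~$C$, a contradiction.
\end{proof}

The next proof uses Shore blocking. As in~\cite{patey}, a block of formulas is decided by counting those which can be made true.

\begin{lemma}[Splitting]\label{lem:splitting}
For every good set~$Z$, there are $E \in \SSy(M)$ and $Y_0, Y_1 \subseteq M$ such that $Y_0$ selects~$E$, $Y_1$ selects $\omega \setminus E$, and $\BS_n(Z \oplus Y_j)$ holds for each $j < 2$.
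\end{lemma}
\begin{proof}
Let $U = Z^{(n-2)}$. Then $U' \in \W$, so $\IS_1(U)$ holds. Fix a $\Delta_1(U)$ relation $\theta(e,\tau)$, preserved under extension of the binary string~$\tau$, such that for $G \in \W$, we have $e \in (U \oplus G)'$ iff $\theta(e,\tau)$ holds for some initial segment $\tau$ of~$G$.

We define integers $0 = i_0 < i_1 < \cdots$ in $\omega$, and binary strings $\sigma^0_s, \sigma^1_s$ of length~$c_{i_s}$. The strings $\sigma^0_0$ and $\sigma^1_0$ consist of zeros. At stage~$s$, let $j$ be the parity of~$s$. Let $\tau$ be the extension of $\sigma^j_s$ of least code among those which maximize the cardinality of
$$\{ e < c_{i_s} : \theta(e,\tau) \}.$$
The maximum exists by $\IS_1(U)$, and $\tau$ is found using~$U'$. Let $i_{s+1}$ be least such that $c_{i_{s+1}} > |\tau|$. Pad $\tau 1$ with zeros to obtain $\sigma^j_{s+1}$, and pad $\sigma^{1-j}_s$ with zeros to obtain $\sigma^{1-j}_{s+1}$.

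This recursion is defined exactly at the standard stages, and its graph is $\Sigma_1(U' \oplus C)$. The lengths $c_{i_s}$ are unbounded in~$M$. Hence $G_j = \bigcup_s \sigma^j_s$ is an unbounded set which belongs to~$\W$.

Let $s$ have parity $j$, and let $e < c_{i_s}$. By maximality, $e \in (U \oplus G_j)'$ iff $\theta(e, \sigma^j_{s+1})$ holds. So $(U \oplus G_j)' \in \W$, and $\BS_2(U \oplus G_j)$ holds.

Let $E$ be the union of the intervals $[i_s, i_{s+1})$ for even~$s$. By Lemma~\ref{lem:coding}, $E \in \SSy(M)$. By construction, $G_0 \subseteq A_E$ and $G_1 \subseteq A_{\omega \setminus E}$.

It remains to invert $n-2$ jumps. Fix~$j$, and let $B_0 = G_j$. Suppose that $k < n-2$ and that $\BS_{k+2}(Z^{(n-2-k)} \oplus B_k)$ holds. Theorem~\ref{thm:belanger} gives a set $B_{k+1}$ such that $\BS_{k+3}(Z^{(n-3-k)} \oplus B_{k+1})$ holds and $B_k$ is $\Delta_2(Z^{(n-3-k)} \oplus B_{k+1})$-definable. Let $Y_j = Z \oplus B_{n-2}$. Then $\BS_n(Y_j)$ holds. By downward induction on~$k$, the set $B_k$ is $\Delta_{n-1-k}(Y_j)$-definable. In particular, $G_j$ is $\Delta_{n-1}(Y_j)$-definable.
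\end{proof}

These two lemmas already show that Theorem~\ref{thm:iso} has no counterpart for $\Tm_n$, so the collapse to $\Delta^1_1$ cannot be improved.

\begin{corollary}
The model $M$ has two expansions satisfying $\Tm_n$ which disagree on a $\Sigma^1_1$-formula with number parameters. Thus some $\Sigma^1_1$-formula is not equivalent in $\Tm_n$ to an arithmetic formula.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:splitting} to $Z = \emptyset$, and Proposition~\ref{prop:extension} to the structures topped by $Y_0$ and by~$Y_1$. The first expansion contains a set which selects~$E$. By Lemma~\ref{lem:incompatible}, the second does not.
\end{proof}

\subsection{Types}

We want to build a model of $\Gamma$ by a definable recursion. The recursion will run on the types of good sets, which can be enumerated definably.

\begin{definition}
Let $\vec t$ be a finite tuple of numbers and sets of $(M,\W)$. Its \emph{type} $\tp(\vec t\,) \subseteq \omega$ is the set of codes of the standard $\Delta^0_0$-formulas $\delta$ such that $\delta(\vec t, p, c_0, \dots, c_k)$ holds, where $k \in \omega$ depends on~$\delta$.
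\end{definition}

Both $\tp(\vec t\,)$ and $\omega \setminus \tp(\vec t\,)$ are $\Sigma^0_1$-definable in $(M,\W)$. By Lemma~\ref{lem:coding}, $\tp(\vec t\,) \in \SSy(M)$. For tuples of a fixed shape, the relation $\tp(\vec t\,) = R_m$ is definable from~$p$.

The following lemma is proved by the back-and-forth argument of \cite[Theorem 2.1]{fkwy}, which simplifies when the cut is~$\omega$.

\begin{lemma}[Homogeneity]\label{lem:homogeneity}
If $\tp(\vec t\,) = \tp(\vec u)$, then some automorphism of $(M,\W)$ sends $\vec t$ to $\vec u$, and fixes $p$ and every~$c_i$.
\end{lemma}
\begin{proof}
Since $(M,\W)$ is countable, it suffices to match any extension of $\vec t$ by one number or one set with an extension of~$\vec u$ of the same type.

Let $y \in M$, say $y < c_k$, and let $q = \tp(\vec t, y)$. For each $m \in \omega$, a formula of $\tp(\vec t\,)$ states that some number below $c_k$ satisfies all the formulas of $q$ of code less than~$m$. So this is also true over~$\vec u$. Suppose that every $y' < c_k$ falsifies some formula of $q$ over~$\vec u$. Since $q$ is coded and $\omega$ is $\Sigma^0_1$-definable with the witnesses~$c_m$, $\BSig_1$ gives a standard bound on the codes of these formulas. This is a contradiction, so $\tp(\vec u, y') = q$ for some~$y'$.

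Now let $Y \in \W$ and $q = \tp(\vec t, Y)$. Fix $m \in \omega$. The formulas of $q$ of code less than $m$ only query $Y$ below some~$c_k$. A quantifier over the coded subsets of $[0,c_k)$ is a number quantifier bounded by some~$c_{k'}$. So, as above, these formulas are satisfied over $\vec u$ by some coded set.

For $m \in q$, let $b(m) \geq c_m$ be an elementary bound, computed from $c_m$ and the number parameters, on the queries made by the $m$-th formula over~$\vec u$. Consider the binary strings $\sigma$ which satisfy over $\vec u$ all the formulas $m \in q$ such that $b(m) \leq |\sigma|$. They form a tree in~$\W$. Each level is subject to a standard finite number of formulas, so it is non-empty. By $\WKL$, the tree has a path $Y^* \in \W$, and $\tp(\vec u, Y^*) = q$.
\end{proof}

Such an automorphism preserves goodness, Turing reducibility and each set~$A_E$. In particular, two sets of the same type select the same subsets of~$\omega$.

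Given types $q, q'$ of good sets, write $q \leq q'$ if some set of type $q$ is computed by some set of type~$q'$. By Lemma~\ref{lem:homogeneity}, every set of type $q$ is then computed by a set of type~$q'$, and every set of type $q'$ computes a set of type~$q$. Therefore $\leq$ is a preorder.

\subsection{Proof of Proposition~\ref{prop:nofinite}}

Write $\Gamma$ as $\forall X \exists Y \gamma(X,Y)$, and call $Y$ a \emph{solution} to $X$ if $\gamma(X,Y)$ holds.

\begin{claim}\label{claim:solve}
If $V$ is good and $X \leq_T V$, then some good set computes both $V$ and a solution to~$X$.
\end{claim}
\begin{proof}
The structure topped by $V$ satisfies~$\Ts_n$, so $V$ does not block $\gamma$ at $X$ by Lemma~\ref{lem:unblocked}. As $\IS_n(X \oplus V)$ fails, Item (b) of Proposition~\ref{prop:block} is false. By Lemma~\ref{lem:basis}, there is a solution $Y$ such that $X \oplus V \oplus Y$ is good.
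\end{proof}

A \emph{requirement} is the type $r$ of a pair $(V,X)$ such that $V$ is good and $X \leq_T V$. Its \emph{base} is $\tp(V)$. The type $q$ of a good set \emph{meets} $r$ if, for some pair $(V,X)$ of type~$r$, a set of type $q$ computes both $V$ and a solution to~$X$. By Lemma~\ref{lem:homogeneity}, this is then true for every pair of type~$r$.

If the base of $r$ is at most~$q$, then some $q' \geq q$ meets~$r$. To see this, take a pair $(V,X)$ of type~$r$ and a set $V_1 \geq_T V$ of type~$q$, and apply Claim~\ref{claim:solve} to $V_1$ and~$X$.

We define types $q_0 \leq q_1 \leq \cdots$ of good sets, starting from $q_0 = \tp(\emptyset)$. Let $k = \langle m, l \rangle$. If $R_m$ is a requirement whose base is at most~$q_k$, let $q_{k+1}$ be the first type in the list $R_0, R_1, \dots$ which is at least $q_k$ and meets~$R_m$. Otherwise, let $q_{k+1} = q_k$. Put
$$\G = \{ V : V \text{ is good and } \tp(V) \leq q_k \text{ for some } k \in \omega \}$$
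and
$$\N = \{ E \in \SSy(M) : \text{no } V \in \G \text{ selects } E \}.$$
The family $\G$ contains $\emptyset$ and is closed downward under~$\leq_T$.

\begin{claim}\label{claim:definable}
The set of codes of elements of $\N$ is first-order definable in $M$ from~$p$.
\end{claim}
\begin{proof}
Represent each type by its least index in the list $(R_m)_{m \in \omega}$. The relation between $k$, $q_k$ and $q_{k+1}$ is second-order definable in $(M,\W)$ from~$p$. Each finite initial part of the sequence of indices is coded by an element of~$\omega$, and $\omega$ is definable. Hence the sequence $(q_k)_{k \in \omega}$ is definable in $(M,\W)$ from~$p$, and so are $\G$ and~$\N$. Apply Lemma~\ref{lem:arith} with $V = \emptyset$.
\end{proof}

\begin{claim}\label{claim:prime}
For every $E \in \SSy(M)$, either $E \in \N$ or $\omega \setminus E \in \N$.
\end{claim}
\begin{proof}
Otherwise, there are $V_0, V_1 \in \G$ selecting $E$ and $\omega \setminus E$, respectively. Choose $k$ such that both their types are at most~$q_k$. A set $V$ of type $q_k$ computes a set of type $\tp(V_0)$ and a set of type $\tp(V_1)$. So $V$ selects both $E$ and $\omega \setminus E$. As $V$ is good, this contradicts Lemma~\ref{lem:incompatible}.
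\end{proof}

\begin{claim}\label{claim:model}
There is a family $S \subseteq \G$ such that $(M,S) \models \Ts_n + \Gamma$.
\end{claim}
\begin{proof}
Let $V \in \G$ and $X \leq_T V$. The requirement $\tp(V,X)$ is considered at infinitely many stages, and its base is at most $q_k$ for all large~$k$. So some $q_k$ meets it. Thus some member of $\G$ computes both $V$ and a solution to~$X$.

Since $\W$ is countable, we can choose a chain $V_0 \leq_T V_1 \leq_T \cdots$ in $\G$ such that every set computed by some $V_i$ has a solution computed by some~$V_j$. Let $S$ consist of the sets computed by some~$V_i$.
\end{proof}

Let $\varphi(p,Y)$ be the formula
$$\text{``$Y$ selects some $E \in \N$''},$$
in which the variable $X$ does not occur. By Claim~\ref{claim:definable}, it is arithmetic. We show that $\Ds_\varphi$ fails in $(M,S)$ at $(p, \emptyset)$.

Since $S \subseteq \G$, no $Y \in S$ satisfies $\varphi(p,Y)$. Now let $Z \in S$. This set is good, so Lemma~\ref{lem:splitting} provides $E$, $Y_0$ and~$Y_1$. By Claim~\ref{claim:prime}, $\varphi(p,Y_j)$ holds for some $j < 2$. Since $\BS_n(Z \oplus Y_j)$ holds, $Z$ does not block~$\varphi$. So $S$ contains neither a solution nor a blocking set, and Proposition~\ref{prop:nofinite} follows. \qed

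\section{The other fragments}

We now prove Main Theorem~\ref{thm:main3}. The negative part combines Theorem~\ref{thm:towsner} with the cardinality scheme, which also enters the solution to Towsner's problem in~\cite{fkwy}. We start with two standard properties of model companions.

\begin{lemma}\label{lem:ec}
Let $T^*$ be a model companion of~$T$.
\begin{itemize}
\item[(1)] $T^*$ proves every $\Pi^1_2$-consequence of~$T$.
\item[(2)] Let $\M \models T^*$. A $\Sigma^1_1$-formula with parameters in $\M$ which holds in an $\omega$-extension of $\M$ satisfying $T$ already holds in~$\M$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\psi$ be a $\Sigma^1_1$-formula, and let $\chi$ be a $\Sigma^1_1$-formula equivalent to $\neg\psi$ in~$T^*$. The universal closure of $\neg(\psi \wedge \chi)$ is a $\Pi^1_1$-consequence of~$T^*$, hence of~$T$. For (1), if $T \vdash \forall X \psi$, then $T \vdash \forall X \neg\chi$. This sentence is $\Pi^1_1$, so $T^*$ proves it, and therefore proves $\forall X \psi$. For (2), if $\psi$ fails in~$\M$, then $\chi$ holds in $\M$ and in the extension, so $\psi$ fails there too.
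\end{proof}

For $m \geq 1$, let $\sigma_m$ be the following first-order sentence: there is some $a$ such that every number is the unique solution of a $\Sigma_{m+1}$-formula of code less than~$a$. The next lemma is known.

\begin{lemma}\label{lem:card}
The sentence $\sigma_m$ is consistent with $\RCA_0 + \ISig_m + \neg\BSig_{m+1}$, and is refuted by every~$\Ts_n$.
\end{lemma}
\begin{proof}
Take a model of Peano arithmetic with a nonstandard $\Sigma_{m+1}$-definable element. Its $\Sigma_{m+1}$-definable elements form a model of $\IS_m + \neg\BS_{m+1} + \sigma_m$ (see \cite[Chapter 10]{kaye}). Equip it with its $\Delta_1$-definable sets.

For the second part, we use a theorem going back to Kossak and Kaye, stated in \cite[remark after Theorem 2.1]{fkwy}. In a countable model of $\BS_1(A) + \neg\IS_1(A)$, every exponentially closed cut which contains a $\Sigma_1(A)$-definable cut is the largest initial segment fixed pointwise by some automorphism.

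Suppose that $\Ts_n + \sigma_m$ is consistent, and take a countable recursively saturated model of it. Let $A = X^{(n-1)}$, where $\IS_n(X)$ fails. By recursive saturation, some proper exponentially closed cut contains both a $\Sigma_1(A)$-definable cut and a witness $a$ for~$\sigma_m$. So a non-trivial automorphism fixes every number below~$a$. This contradicts~$\sigma_m$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main3}]
Let $T = \RCA_0^* + \beta$ be a fragment.

Suppose first that $T$ proves one of the disjunctions in the statement. Each $\Ts_m$ decides~$\beta$, so the models of $T$ are the models of finitely many of the theories~$\Ts_m$. Let $n$ be the least of their indices. Then $\Ts_n \vdash T$. Conversely, let $X$ be a set in a model of $\Ts_m$, where $m \geq n$, and let $V$ be a set in this model such that $\IS_m(V)$ fails. The structure topped by $(X \oplus V)^{(m-n)}$ contains $X$ and satisfies~$\Ts_n$. Hence $T$ and $\Ts_n$ have the same $\Pi^1_1$-consequences. By Theorem~\ref{thm:fkwy} or Main Theorem~\ref{thm:main1}, $\Tm_n$ is a model companion of~$T$.

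Suppose now that $T$ proves none of these disjunctions. Let $N \geq 1$ exceed all the indices occurring in~$\beta$. Some model of $T$ satisfies no $\Ts_n$ with $n \leq N$. It then satisfies either $\ISig_N$, or $\ISig_m + \neg\BSig_{m+1}$ for some $1 \leq m < N$. Each of these theories decides~$\beta$. Taking $m = N$ in the first case, we obtain some $m \geq 1$ such that $\RCA_0 + \ISig_m + \neg\BSig_{m+1} \vdash T$. By Lemma~\ref{lem:card}, $T + \sigma_m$ is consistent.

Assume that $T$ has a model companion~$T^*$. As $\neg\sigma_m$ is $\Pi^1_1$, there is a countable model $\M = (M,S)$ of $T^* + \sigma_m$. The theory $T$ has a $\Pi^1_2$ axiomatization, so $\M \models T$ by Lemma~\ref{lem:ec}(1). By Lemma~\ref{lem:card}, $\M$ satisfies no~$\Ts_n$. So either $\M \models \ISig_j + \neg\BSig_{j+1}$ for some $j \geq 1$, or $\M$ satisfies all the induction axioms $\ISig_j$, in which case we put $j = N$. In both cases, every $\omega$-extension of $\M$ which satisfies $\RCA_0 + \ISig_j$ is a model of~$T$.

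Let $\theta_e(x,X)$ be the arithmetic formula of code~$e$. Let $u(e)$ be the following $\Sigma^1_1$-formula:
\begin{quote}
there are sets $X, Y$ and a $\Sigma_{j+1}(Y)$-definable relation $H$ between formulas and assignments, such that $H$ satisfies Tarski's clauses for the subformulas of $\theta_e$, with the set variable interpreted by~$X$, and $H$ declares $\theta_e$ true of~$e$.
\end{quote}
We claim that for every standard code~$e$,
$$\M \models u(e) \leftrightarrow \exists X\, \theta_e(e,X).$$
The forward implication follows by external induction on the subformulas of~$\theta_e$. For the converse, let $X \in S$ satisfy $\theta_e(e,X)$, and let $H$ be the true satisfaction relation of $(M,X)$ for these subformulas. By Theorem~\ref{thm:towsner}, $H$ is $\Sigma^0_{j+1}$-definable in an $\omega$-extension of $\M$ satisfying $\RCA_0 + \ISig_j$. This extension is a model of $T + u(e)$, so $\M \models u(e)$ by Lemma~\ref{lem:ec}(2).

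By model completeness, $\neg u(x)$ is equivalent in $\M$ to $\exists X\, \theta_e(x,X)$ for some standard~$e$. Taking $x = e$ gives a contradiction.
\end{proof}

\section{Open questions}

For $n = 2$ and a suitable $k$, Corollary~\ref{cor:level} provides one conservative sentence which implies $\WKL$, $\COH$, $\RT^2_2$, $\OVW^0$ and every other conservative statement of the same complexity. This sentence comes from a compactness argument, and has no evident combinatorial meaning.

\begin{question}
Is there a natural combinatorial principle which is $\Pi^1_1$-conservative over $\Ts_2$, and which implies over $\Ts_2$ every conservative sentence $\forall X \exists Y \theta$ with $\theta \in \Pi^0_2$?
\end{question}

The proof of Main Theorem~\ref{thm:main2} uses a model whose standard system has a definable enumeration. It does not apply to theories which exclude such models.

\begin{question}
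Does $\Ts_2 + \RT^2_2$ have a consistent, finitely axiomatized, model complete extension?
\end{question}

\subsection*{AI disclaimer}

This article was written by Claude (Anthropic), which also found the new proofs.

\begin{thebibliography}{99}

\bibitem{belanger} D.~R. Belanger. Conservation theorems for the cohesiveness principle. arXiv:2212.13011, 2022.

\bibitem{cjs} P.~A. Cholak, C.~G. Jockusch, and T.~A. Slaman. On the strength of Ramsey's theorem for pairs. \emph{J. Symbolic Logic}, 66:1--55, 2001.

\bibitem{cm} C.~T. Chong and K.~J. Mourad. The degree of a $\Sigma_n$ cut. \emph{Ann. Pure Appl. Logic}, 48:227--235, 1990.

\bibitem{csy} C.~T. Chong, T.~A. Slaman, and Y.~Yang. $\Pi^1_1$-conservation of combinatorial principles weaker than Ramsey's theorem for pairs. \emph{Adv. Math.}, 230:1060--1077, 2012.

\bibitem{fkwy} M.~Fiori-Carones, L.~A. Ko{\l}odziejczyk, T.~L. Wong, and K.~Yokoyama. An isomorphism theorem for models of Weak K\"onig's Lemma without primitive recursion. arXiv:2112.10876.

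\bibitem{hajek} P.~H\'ajek. Interpretability and fragments of arithmetic. In \emph{Arithmetic, Proof Theory, and Computational Complexity}, pages 185--196. Oxford University Press, 1993.

\bibitem{hp} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1998.

\bibitem{hwang} Hwang. Proof that $\RT^2_2$ is $\Pi^1_1$-conservative over $\RCA_0 + \BSig_2$, 2026. Cited from~\cite{patey}.

\bibitem{kaye} R.~Kaye. \emph{Models of Peano Arithmetic}. Oxford University Press, 1991.

\bibitem{kky} L.~A. Ko{\l}odziejczyk, K.~W. Kowalik, and K.~Yokoyama. How strong is Ramsey's theorem if infinity can be weak? \emph{J. Symbolic Logic}, 88, 2023. arXiv:2011.02550.

\bibitem{patey} L.~Patey. The first-order part of the Ordered Variable Word theorem. arXiv:2610.27643, 2026.

\bibitem{ss} S.~G. Simpson and R.~L. Smith. Factorization of polynomials and $\Sigma^0_1$ induction. \emph{Ann. Pure Appl. Logic}, 31:289--306, 1986.

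\bibitem{towsner} H.~Towsner. On maximum conservative extensions. \emph{Computability}, 4:57--68, 2015.

\bibitem{yokoyama} K.~Yokoyama. On $\Pi^1_1$ conservativity for $\Pi^1_2$ theories in second order arithmetic. In \emph{Proceedings of the 10th Asian Logic Conference}, pages 375--386. World Scientific, 2010.

\end{thebibliography}

\end{document}
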